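\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{Obstructed collisions of critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a holomorphic germ $f:(\C^n,0)\to(\C,0)$ with an isolated critical point of Milnor number $\mu$, and its miniversal deformation $f_\lambda$, $\lambda\in\C^\mu$. Fix small closed balls $U\subset\C^n$, $B\subset\C^\mu$ and a closed disc $D\subset\C$, centered at the origins, with the usual properties (see \cite{AGV2}): for $\lambda\in B$ and $t\in D$ the level set $f_\lambda^{-1}(t)$ is transversal to $\partial U$, and $f_\lambda$ has $\mu$ critical points in $U$, counted with multiplicities, whose values lie in the interior of $D$. Put $V_{\lambda,t}=U\cap f_\lambda^{-1}(t)$.

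Let $\Sigma\subset B$ be the set of $\lambda$ for which $f_\lambda$ has fewer than $\mu$ distinct critical values. The {\em Lyashko--Looijenga map} takes $\lambda$ to the collection of these values. It is locally biholomorphic at all points of $B\setminus\Sigma$, so any small motion of the critical values comes from a unique motion of $\lambda$.

\begin{definition} \rm
A {\em collision} is a pair $(\lambda,\gamma)$, where $\lambda\in B\setminus\Sigma$ and $\gamma:[0,1]\to D$ is a smooth embedded arc which joins two critical values of $f_\lambda$ and avoids the others. Its {\em index} is the absolute value of the intersection number of the two cycles in $V_{\lambda,\gamma(1/2)}$ that vanish along the halves of $\gamma$.
\end{definition}

\begin{definition} \rm
The collision $(\lambda,\gamma)$ {\em can be lifted} if there is a path $\lambda_s\in B$, $s\in[0,1)$, starting at $\lambda$, along which one critical value is equal to $\gamma(s)$ and all the others are constant.

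It is {\em freely realizable} if it is the initial member of a continuous family of collisions $(\lambda_s,\gamma_s)$, $s\in[0,1)$, in which the arcs $\gamma_s$ shrink to a point while the remaining $\mu-2$ critical values stay away from this point.
\end{definition}

A collision that can be lifted is freely realizable: take $\gamma_s=\gamma|_{[s,1]}$. In a free realization all critical values may move, along arbitrarily complicated braids.

For a simple singularity the Lyashko--Looijenga map is proper \cite{L}, so all collisions close enough to the origin can be lifted. For parabolic singularities there is a covering theorem in which $\lambda$ is allowed to travel far from the origin, see \cite{J}, \cite{HR}. For general singularities there is the classical obstruction: two colliding critical values produce either two Morse points or a point of type $A_2$, so the index must be $0$ or $1$.

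Vassiliev \cite[Problem 1C]{V2} asked whether every collision of index $0$ or $1$ can be lifted, or whether there are finer restrictions. His Problem 1E is the real counterpart. It concerns his algorithm \cite{V1}, which enumerates real Morsifications by applying to their topological data all formal surgeries that the intersection numbers permit. He reports that for corank $2$ and $\mu\le 11$ no unrealizable surgery was ever met, and asks whether this can be made a theorem.

We answer Problem 1C for all isolated singularities: for each of the two indices, the answer is affirmative exactly for the simple ones. We then find collisions of index $0$ which are not even freely realizable. Among them are collisions of two neighboring real critical values along the real segment, so in corank $2$ there is no general theorem of the kind suggested by Problem 1E. In corank $3$, one formal surgery already leads to data that belong to no real function.

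The first proof starts from the remark, made in \cite{V2}, that the fibers of the Lyashko--Looijenga map over configurations of distinct points are finite, whereas the Picard--Lefschetz moves can have infinite orbits. The second one compares the geometric and the algebraic intersection numbers of vanishing cycles. Such non-homological properties of vanishing cycles were studied by Keating \cite{K} through Floer homology, and by Portilla Cuadrado and Salter \cite{PS} for plane curves. In our problem the two cycles must also vanish along the halves of a single embedded arc; we obtain them from an explicit polynomial of degree $5$.

\section{Statements of main theorems}

We say that collisions with some property exist {\em arbitrarily close to the origin} if for any neighborhoods $B'\subset B$ and $D'\subset D$ of the origins there is such a collision with $\lambda\in B'$ and $\gamma\subset D'$. The ball $B$, in which the lifts are sought, remains fixed.

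\subsection{Collisions with the other critical values fixed}

\begin{theorem}\label{t1}
If $f$ is not simple, then arbitrarily close to the origin there are collisions of index $0$, and also collisions of index $1$, which cannot be lifted.
\end{theorem}

\subsection{Free collisions}

\begin{theorem}\label{t2}
Let $n=2$. Suppose that, for some positive weights $w_1,w_2$, all monomials $x^iy^j$ in the Taylor series of $f$ satisfy
\begin{equation}\label{wt}
iw_1+jw_2>3w_1+2w_2 .
\end{equation}
Then arbitrarily close to the origin there are collisions of index $0$ which are not freely realizable.
\end{theorem}

Condition (\ref{wt}) holds for all plane curve singularities of multiplicity at least $6$, and also, for instance, for $x^{10}+y^3$ and $x^7+y^4$. Adding squares of new variables changes neither the Lyashko--Looijenga map nor the indices, so the theorem extends to the suspensions of these singularities.

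\subsection{Real Morsifications}

In this subsection $f$ and its deformation are real, and a {\em real Morsification} is a function $f_\lambda$ with real $\lambda\in B\setminus\Sigma$. If two of its real critical values are neighbors, then the segment between them defines a collision. When the index of this collision is $0$, the formal rules of \cite{V1}, \cite[\S1.2]{V2} permit the surgery that transposes these two values.

\begin{theorem}\label{t3}
Let $f=x^a\pm y^b$, where $3/a+2/b<1$. Arbitrarily close to the origin there is a real Morsification of $f$ with two real critical values $c_-<c_+$ such that

{\rm 1)} all other critical values lie outside the closed disc with diameter $[c_-,c_+]$;

{\rm 2)} the collision along $[c_-,c_+]$ has index $0$;

{\rm 3)} this collision is not freely realizable, even through complex values of $\lambda$.
\end{theorem}

Here $c_-$ is a local maximum and $c_+$ is a local minimum. No real gradient trajectory joins the two points, so real Morse theory does not detect this obstruction. In three variables it can detect one.

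\begin{theorem}\label{t4}
Let $n=3$, and let $f$ be non-negative on $\R^3$ near the origin and have zero $4$-jet $($for example, $f=x_1^6+x_2^6+x_3^6)$. Arbitrarily close to the origin there is a real Morsification whose two lowest real critical values have Morse indices $0$ and $2$ and define a collision of index $0$. No small real perturbation of $f$ has the sequence of Morse indices obtained by transposing these two values.
\end{theorem}

{\bf Problems.} Our results leave two questions open. Is there a collision of index $1$ which is not freely realizable? Is there an example as in Theorem \ref{t3} with $\mu\le11$? The smallest Milnor number in that theorem is $18$.

\section{Proof of Theorem \ref{t1}}

Adding squares, we may assume that $n\equiv3 \pmod 4$, see \cite{AGV2}. Fix a point $t_0\in\partial D$. The manifolds $V_{\lambda,t_0}$ form a trivial bundle over $B$, so their middle homology groups are identified with one lattice $H$. A vanishing cycle $\delta\in H$ satisfies $\langle\delta,\delta\rangle=-2$, and its Picard--Lefschetz operator is the reflection
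$$s_\delta(v)=v+\langle v,\delta\rangle\delta .$$
Fix $e\in\{0,1\}$ and the neighborhoods $B'$, $D'$. We may take $D'$ to be a disc.

\subsection{A suitable distinguished basis}

We use two classical facts.

\begin{itemize}
\item Every non-simple singularity is adjacent to a parabolic one, that is, to a suspension of $P_8$, $X_9$ or $J_{10}$, see \cite{AGV1}.
\item The Milnor lattice of a parabolic singularity is negative semidefinite. It has a distinguished basis whose diagram consists of two vertices joined by a double edge and of three chains, the first vertex of each chain being joined to both these vertices by simple edges. The chains have $(2,2,2)$, $(1,3,3)$ or $(1,2,5)$ vertices, see \cite{G}, \cite{E}.
\end{itemize}

\begin{lemma}\label{basis}
There is $\lambda\in B'\setminus\Sigma$, with all critical values inside $D'$, and a distinguished basis $\delta_1,\dots,\delta_\mu$ for $f_\lambda$ such that the vector $r=\delta_1-\delta_2$ is orthogonal to $\delta_1,\delta_2,\delta_3$, and $|\langle\delta_1,\delta_3\rangle|=e$.
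\end{lemma}

{\it Proof.} Take a small Morsification of a perturbation of $f$ that has a parabolic point. The basis described above is a part of a distinguished basis of $H$; let $L\subset H$ be its span. It contains vectors $u,v,w$ with $\langle u,v\rangle=\pm2$ and $|\langle u,w\rangle|=e$: for $w$ take the first vertex of the longest chain if $e=1$, and the second one if $e=0$. Since $L$ is semidefinite, $v\equiv\pm u$ modulo the radical of $L$.

By the standard changes of a distinguished system of paths, any member of the basis can be moved to the left unchanged, while the members that it passes are reflected in it. Move $u$ to the first place, then the image of $v$ to the second place, and then the image of $w$ to the third. The reflections applied to $v$ and $w$ in this process are taken in vectors congruent to $\pm u$ modulo the radical of $L$. They preserve $L$, the congruence $v\equiv\pm u$, and the number $|\langle u,w\rangle|$. It remains to orient the second cycle so that $\delta_1-\delta_2$ lies in the radical of $L$. \hfill$\Box$

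\subsection{A sequence of arcs}

Let $\ell_1,\dots,\ell_\mu$ be the paths from $t_0$ to the critical values $z_1,\dots,z_\mu$ that define this basis. Let $\gamma_0$ be the arc from $z_1$ to $z_3$ obtained by pushing $\ell_1\cup\ell_3$ slightly off $t_0$ into the interior of $D$.

Since $\ell_1$ and $\ell_2$ are neighbors, there is a closed topological disc $W\not\ni t_0$ with the following properties. It contains $z_1$ and $z_2$ in its interior, meets $\ell_1$ and $\ell_2$ in terminal segments, and misses the other paths. The region enclosed between $W$, $\ell_1$ and $\ell_2$ contains no critical values. The arc $\gamma_0$ crosses $\partial W$ once. After an isotopy of $D$ fixing $\partial D$ and the critical values, we may assume that $W\cup\gamma_0$ lies in the interior of $D'$.

Let $\tau$ be the Dehn twist supported in a thin annulus along $\partial W$, and put
$$\gamma_N=\tau^N(\gamma_0),\qquad N=1,2,\dots .$$
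These are embedded arcs in $D'$ from $z_1$ to $z_3$. For $j=1,2$ the path $\tau^N(\ell_j)$ defines the vanishing cycle $h^N(\delta_j)$, where $h$ is the monodromy around $\partial W$. This operator is $s_{\delta_1}s_{\delta_2}$ or its inverse. Since $\langle\delta_1,\delta_2\rangle=-2$, we have
$$s_{\delta_1}s_{\delta_2}(\delta_1)=s_{\delta_1}(2r-\delta_1)=\delta_1+2r,\qquad h(r)=r .$$
Therefore, with a sign that does not depend on $N$,
\begin{equation}\label{shift}
h^N(\delta_j)=\delta_j\pm2Nr,\qquad j=1,2 .
\end{equation}
As $\langle r,\delta_3\rangle=0$, all collisions $(\lambda,\gamma_N)$ have index $e$. Thus Theorem \ref{t1} follows from the next lemma.

\begin{lemma}
Only finitely many of the collisions $(\lambda,\gamma_N)$ can be lifted.
\end{lemma}

{\it Proof.} Choose a point $z\ne z_3$ of $\gamma_0$ close to $z_3$. It belongs to all the arcs $\gamma_N$. The set of parameters in $B$ whose critical values are
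$$Z=\{z,z_2,\dots,z_\mu\}$$
is compact. It is also discrete, because the Lyashko--Looijenga map is locally biholomorphic at its points. Hence it is finite. If $(\lambda,\gamma_N)$ can be lifted, then its lift passes through a point $\lambda^{(N)}$ of this set. We show that these points are pairwise distinct.

Let $\varphi$ be the final map of an isotopy of $D$ which fixes $\partial D$ and $z_2,\dots,z_\mu$ and drags $z_1$ along $\gamma_0$ to $z$. The conjugate isotopy, with final map $\varphi_N=\tau^N\varphi\,\tau^{-N}$, drags $z_1$ along $\gamma_N$ to $z$. By continuity, a path $\ell$ for the function $f_\lambda$ and the path $\varphi_N(\ell)$ for the function $f_{\lambda^{(N)}}$ define the same vanishing cycle in $H$, up to sign. For $\ell=\tau^N(\ell_2)$ we have
$$\varphi_N(\ell)=\tau^N(\varphi(\ell_2)).$$
The disc $W$ contains only one point of $Z$, so $\tau$ is isotopic to the identity relative to $Z\cup\partial D$. Hence, by (\ref{shift}), the cycle of $f_{\lambda^{(N)}}$ that vanishes along the fixed path $\varphi(\ell_2)$ is $\delta_2\pm2Nr$, up to sign. The vectors $\delta_2$ and $r$ are linearly independent, so this cycle determines $N$. \hfill$\Box$

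\section{Proof of Theorem \ref{t2}}

\subsection{The obstruction}

For $n=2$ the two vanishing cycles of a collision are simple closed curves on the surface $V_{\lambda,\gamma(1/2)}$, defined up to isotopy. Let $i(\lambda,\gamma)$ be their {\em geometric intersection number}, that is, the least number of common points of curves in these isotopy classes.

\begin{lemma}\label{geom}
If $(\lambda,\gamma)$ is freely realizable, then $i(\lambda,\gamma)\le1$.
\end{lemma}

{\it Proof.} Along a continuous family of collisions the surface and the two curves vary by an isotopy, so $i(\lambda_s,\gamma_s)$ is constant. Let $z_*$ be the point to which the arcs shrink. By compactness of $B$, some sequence of the points $\lambda_s$ with $s\to1$ converges to a point $\lambda_*\in B$. The critical points of $f_{\lambda_*}$ with value $z_*$ have total Milnor number $2$. So there are either two Morse points or one point of type $A_2$.

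Surround these points by disjoint Milnor balls, and choose a small Milnor disc $\Delta$ around $z_*$. For late members of our sequence the arc $\gamma_s$ lies in $\Delta$, and each vanishing curve can be taken inside one of the balls. In the first case the curves lie in different balls and are disjoint. In the second case note that an arc joining the two marked points of a disc is unique up to isotopy. Hence the curves form the standard pair of vanishing cycles of $A_2$, and meet at one point. \hfill$\Box$

\subsection{A polynomial of degree five}\label{model}

Fix a sufficiently small $\varepsilon>0$ and put
\begin{equation}\label{g}
g(x,y)=x(xy-1)^2+2\varepsilon(x+y).
\end{equation}
On the line $x=0$ we have $\partial g/\partial y=2\varepsilon\ne0$. For $x\ne0$, completing the square gives
$$g=x^3\bigl(y-y_0(x)\bigr)^2+p(x),$$
where
$$y_0(x)=\frac{x^2-\varepsilon}{x^3},\qquad
p(x)=2\varepsilon\Bigl(x+\frac1x\Bigr)-\frac{\varepsilon^2}{x^3}.$$
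So the critical points of $g$ correspond to those of the odd function $p$, that is, to the roots of $x^4-x^2+3\varepsilon/2$. There are four of them, and all are real and non-degenerate.

The two roots close to $\pm1$ give critical values $\pm c$, where $c\sim4\varepsilon$ as $\varepsilon\to0$. The value $c$ is a local minimum of $g$ on $\R^2$, and $-c$ is a local maximum. The two other critical values have order $\sqrt\varepsilon$, so their absolute values are much greater than $c$.

In the annulus $1/2<|x|<2$ the function $p/2\varepsilon$ is close to $x+1/x$. Hence the part of $p^{-1}([-c,c])$ in this annulus is a Jordan curve $\alpha$ close to the unit circle. It is the union of two arcs $\alpha_+$ and $\alpha_-$, on which $p\ge0$ and $p\le0$ respectively. Their common endpoints are the two zeros of $p$ close to $\pm\sqrt{-1}$. The other two zeros of $p$ are close to $\pm\sqrt{\varepsilon/2}$ and lie inside $\alpha$.

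Let $C$ be the affine curve $\{g=0\}$. Over $\C\setminus\{0\}$ its projection to the $x$-line is a double covering branched at the four zeros of $p$. Denote by $\delta_\pm\subset C$ the preimages of the arcs $\alpha_\pm$.

\begin{lemma}\label{lmodel}
{\rm 1)} The sets $\delta_\pm$ are the vanishing circles of $g$ along the segments from $0$ to $\pm c$.

{\rm 2)} They meet transversally at exactly two points, with opposite signs.

{\rm 3)} Each of the four sectors into which they divide a neighborhood of such a point belongs to an unbounded component of $C\setminus(\delta_+\cup\delta_-)$.
\end{lemma}

{\it Proof.} 1) For $t\in[0,c)$ the set
$$\{(x,y):\ g(x,y)=t,\ x\in\alpha_+,\ p(x)\ge t\}$$
is a double covering of an arc, branched at its ends. So it is an embedded circle, and for $t=0$ it is $\delta_+$. Near the critical point take the coordinates $\xi=\sqrt{p(x)-c}$ and $\zeta=x^{3/2}(y-y_0(x))$, in which $g=c+\xi^2+\zeta^2$. For $t$ close to $c$ our circle is the part of $\{g=t\}$ on which $\xi$ and $\zeta$ are imaginary. This is the standard vanishing circle. The case of $\delta_-$ follows from the identity $g(-x,-y)=-g(x,y)$.

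2) The circles meet only at the two ramification points over the common ends of $\alpha_\pm$. Near such a point $\zeta$ is a local coordinate on $C$, and $p=-\zeta^2$. Thus $\delta_+$ and $\delta_-$ are the imaginary and the real axes in this coordinate.

The covering is given by the square root of the polynomial $-x^3p(x)$. This polynomial has degree $4$ and no zeros outside $\alpha$, so the covering is unbranched over the whole exterior of $\alpha$, including infinity. In the smooth compactification of $C$ the preimage of this exterior therefore consists of two discs, each bounded by one arc of $\delta_+$ and one arc of $\delta_-$. The signs of the intersection at the two corners of such a disc are opposite.

3) Two of the sectors lie over the exterior of $\alpha$. On both components of its preimage the function $x$ is unbounded. The other two sectors lie over the interior of $\alpha$. The preimage of this interior, with $x=0$ removed, is connected, because it contains ramification points. The function $y$ is unbounded on it: the sum of its values on the two sheets is $2y_0(x)$, which tends to infinity as $x\to0$. \hfill$\Box$

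\subsection{Transfer to the versal deformation}\label{transfer}

Put $d=3w_1+2w_2$. By (\ref{wt}) there is $\kappa>0$ such that all monomials of $f$ have weight at least $d+2\kappa$. All monomials of $g$ have weight at most $d$. For small $\sigma>0$ consider the function
\begin{equation}\label{pert}
f(x,y)+\sigma^{d+\kappa}\,g(\sigma^{-w_1}x,\sigma^{-w_2}y).
\end{equation}
The coefficients of the added polynomial are $O(\sigma^\kappa)$. By versality, a holomorphic change of coordinates in a fixed neighborhood of the origin turns (\ref{pert}) into a function $f_\lambda$, with $\lambda\to0$ as $\sigma\to0$.

Now pass to the {\em rescaled coordinates} $\sigma^{-w_1}x$, $\sigma^{-w_2}y$, and divide the function by $\sigma^{d+\kappa}$. On any compact subset of $\C^2$ the result differs from $g$ by $O(\sigma^\kappa)$. This remains true if we move $\lambda$ off $\Sigma$ by a sufficiently small amount.

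In particular, $f_\lambda$ has two Morse points whose rescaled values are close to $\pm c$. Join these values by an arc $\gamma$ which, after the rescaling, is $C^1$-close to $[-c,c]$ and avoids the other critical values of $f_\lambda$. The circles from the proof of Lemma \ref{lmodel}(1) sweep out two compact discs, on each of which $dg$ vanishes only at the Morse point. Such discs persist under small perturbations of the function and of the arc. Hence the vanishing circles $\delta'_\pm$ of the collision $(\lambda,\gamma)$ can be chosen $C^1$-close to $\delta_\pm$ in the rescaled coordinates. By Lemma \ref{lmodel}(2) they meet transversally at two points with opposite signs. So the index of this collision is $0$.

\begin{lemma}\label{two}
If $\sigma$ is small enough, then $i(\lambda,\gamma)=2$.
\end{lemma}

{\it Proof.} Let $\rho$ be the squared Hermitian norm in the rescaled coordinates, and let $O$ be one of the two points of $\delta_+\cap\delta_-$. By Lemma \ref{lmodel}(3), each of the four sectors at $O$ can be joined, by a path in $C\setminus(\delta_+\cup\delta_-)$, to a point at which $\rho$ is greater than its maximum on $\delta_+\cup\delta_-$. These paths are compact. For small $\sigma$ we therefore have four paths with the same properties for the curves $\delta'_\pm$ on the surface $V=V_{\lambda,\gamma(1/2)}$.

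We use the bigon criterion \cite[Proposition 1.7]{FM}: two transversal simple closed curves on a surface have the least possible number of common points unless an arc of one and an arc of the other together bound an embedded disc. Suppose that $\Pi\subset V$ is such a disc for $\delta'_\pm$. Both intersection points are its corners, so $\Pi$ contains one of the four sectors. It then contains the whole path issuing from this sector, since the path does not meet $\partial\Pi$.

The boundary of $\Pi$ tends to the origin of $U$ as $\sigma\to0$. By the maximum principle so does $\Pi$, and thus $\rho$ is defined on all of $\Pi$. The function $\rho$ is subharmonic on the complex curve $V$. But its value at the end of our path is greater than its maximum on $\partial\Pi$, a contradiction. \hfill$\Box$

\medskip
By Lemmas \ref{geom} and \ref{two} the collision $(\lambda,\gamma)$ is not freely realizable. Both $\lambda$ and $\gamma$ tend to the origin with $\sigma$, so Theorem \ref{t2} is proved. \hfill$\Box$

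\section{Proofs for real Morsifications}

\subsection{Proof of Theorem \ref{t3}}

The function $f=x^a\pm y^b$ satisfies (\ref{wt}) with $w_1=1/a$ and $w_2=1/b$. The rescaled form of (\ref{pert}) is the real polynomial
$$G_\eta=g+\eta\,(x^a\pm y^b),$$
where $\eta=\sigma^{1-d-\kappa}$ tends to $0$ with $\sigma$. Four of its critical points tend to those of $g$, and the others leave every compact set.

\begin{lemma}\label{far}
The values of $G_\eta$ at these other critical points tend to infinity as $\eta\to0$.
\end{lemma}

{\it Proof.} Put $w=xy$. At a critical point the equations $x\,\partial G_\eta/\partial x=0$ and $y\,\partial G_\eta/\partial y=0$ read
\begin{align}
x(3w^2-4w+1+2\varepsilon)&=-a\eta x^a, \label{e1}\\
2xw(w-1)+2\varepsilon y&=\mp b\eta y^b. \label{e2}
\end{align}
Using them to eliminate $\eta$, we find that the critical value is
\begin{equation}\label{val}
xR(w)+2\varepsilon(1-1/b)\,y,
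\end{equation}
where
$$R(w)=(w-1)^2+2\varepsilon-\frac{3w^2-4w+1+2\varepsilon}{a}-\frac{2w(w-1)}{b}.$$
The leading coefficient $1-3/a-2/b$ of $R$ is not zero, and neither are the numbers
$$R(0)=(1+2\varepsilon)(1-1/a),\qquad R(1)=2\varepsilon(1-1/a).$$

Suppose that $\eta\to0$ and $(x,y)\to\infty$ along a sequence on which (\ref{val}) is bounded. Passing to a subsequence, we have one of two cases.

a) $x$ is bounded, and so $y\to\infty$. The left-hand side of (\ref{e1}) then tends to $0$. Consequently $xR(w)$ is bounded: this is clear where $w$ is bounded, and where $w\to\infty$ we have $xw^2\to0$. Hence (\ref{val}) tends to infinity, a contradiction.

b) $x\to\infty$. Dividing (\ref{val}) by $x$, we get
$$R(w)+2\varepsilon(1-1/b)\,w/x^2\to0 .$$
It follows that $w$ is bounded, $y\to0$ and $R(w)\to0$. By (\ref{e2}) we also have $w(w-1)\to0$. This is impossible, because $R(0)R(1)\ne0$. \hfill$\Box$

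\medskip
Thus for small $\sigma$ the two real critical values of $G_\eta$ close to $\pm c$ are its only critical values in the disc $|t|\le2c$. The change of coordinates and the parameter $\lambda$ in \S\ref{transfer} can be taken real. So can the small displacement of $\lambda$, since the real points of $\Sigma$ are nowhere dense in $\R^\mu$. This gives assertion 1). We may now take the real segment for the arc $\gamma$ in \S\ref{transfer}, and assertions 2) and 3) are those proved there. \hfill$\Box$

\subsection{Proof of Theorem \ref{t4}}

The next lemma is a standard consequence of the action of complex conjugation on vanishing cycles, compare \cite[Chapter V]{V1}.

\begin{lemma}\label{parity}
If the Morse indices at two neighboring real critical values of a real Morsification have the same parity, then the collision along the segment between these values has index $0$.
\end{lemma}

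{\it Proof.} Let $i_1$ and $i_2$ be the Morse indices at the lower and the upper value, and let $\delta_1,\delta_2$ be the vanishing cycles in a level manifold over an interior point of the segment. In real Morse coordinates the sphere $\delta_1$ has $i_1$ imaginary coordinates, and the sphere $\delta_2$ has $n-i_2$ of them. So complex conjugation multiplies these cycles by $(-1)^{i_1}$ and $(-1)^{n-i_2}$. It multiplies the orientation of the level manifold by $(-1)^{n-1}$. Therefore
$$\langle\delta_1,\delta_2\rangle=(-1)^{i_1-i_2-1}\langle\delta_1,\delta_2\rangle,$$
and the lemma follows. \hfill$\Box$

\medskip
For a fixed small $\varepsilon>0$ put
$$q(x)=(x_1^2+x_2^2+x_3^2-1)^2+\varepsilon x_3 .$$
The real critical points of $q$ are the points $(0,0,z)$ with $4z(z^2-1)+\varepsilon=0$. The Hessian eigenvalues at such a point are $-\varepsilon/z$ (twice) and $12z^2-4$. So there is a minimum near $z=-1$ with value close to $-\varepsilon$, a point of index $2$ near $z=1$ with value close to $\varepsilon$, and a local maximum near $z=0$ with value close to $1$.

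Consider the perturbation $f(x)+\sigma^{9/2}q(x/\sigma)$. The coefficients of the added polynomial tend to $0$ with $\sigma$. After rescaling, this function becomes
$$q(x)+\sigma^{-9/2}f(\sigma x).$$
The second term is non-negative. Hence the real points at which the sum does not exceed $1/2$ lie in the compact set $\{q\le1/2\}$. On this set the second term tends to $0$ together with its derivatives, because the $4$-jet of $f$ is zero. So for small $\sigma$ there are exactly two real critical points with rescaled values below $1/2$, and their Morse indices are $0$ and $2$.

By versality, after a real change of coordinates and an arbitrarily small further perturbation, we obtain a real Morsification $f_\lambda$ whose two lowest real critical points have these indices. Its non-real critical points have non-real values, since otherwise two conjugate points would lie on the same level. Thus the segment between the two lowest real values defines a collision, and by Lemma \ref{parity} its index is $0$.

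After the formal transposition of these values, the lowest real critical point has Morse index $2$. On the other hand, any real zero of the non-negative function $f$ is a critical point, so $f>0$ on $\partial U\cap\R^3$. Every small real perturbation of $f$ therefore attains its minimum over $U\cap\R^3$ at an interior point. If it is a Morsification, its lowest real critical point has Morse index $0$. Theorem \ref{t4} is proved. \hfill$\Box$

\end{document}
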